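\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ilim}[1]{\underset{#1}{\mbox{``}\varinjlim\mbox{''}}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Local cyclic homology of group Banach algebras:\\
A short proof for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Local cyclic cohomology $HC_*^{loc}$ is a variant of Connes' cyclic theory \cite{Co1} designed for Banach algebras. It was introduced by Puschnigg \cite{Pu1}, shares most formal properties of topological $K$-theory, and receives a Chern character from it. In \cite{Pu3} Puschnigg calculated it for the convolution algebra $\ell^1(\Gamma)$ of a word-hyperbolic group. We give a short proof of his result.

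A general limit theorem replaces $\ell^1(\Gamma)$ by the system of algebras $\ell^1_\lambda(\Gamma)$, $\lambda\to1^+$, of functions of exponential decay. The cyclic bicomplexes of these algebras are weighted $\ell^1$-completions of the cyclic bicomplex $CC(\C\Gamma)$ of the group ring, which splits as
\[
CC(\C\Gamma)\,=\,\bigoplus_{\langle v\rangle}\,CC(\C\Gamma)_{\langle v\rangle}
\]
over the conjugacy classes of $\Gamma$. The difficulty is to calculate the summands with estimates that hold in all degrees and for all classes at once.

In \cite{Pu3} the first step is to contract a deep layer of the Hodge filtration by an infinite series $\sum(-\nabla B)^k\nabla$. Its convergence rests on tree approximation and on the subdivision theorem of Bader, Furman and Sauer \cite{BFS}. The remaining quotient is then studied class by class. For elements of infinite order this requires a quantitative form of a splitting due to Nistor, and uniform estimates for the conjugacy problem. We replace all of this by two observations.

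The first concerns the classes of infinite order. There is a Lipschitz function on $\Gamma$ which increases by one under translation by $v$. Its increments define a derivation, whose Lie derivative is the identity on $CC(\C\Gamma)_{\langle v\rangle}$. The Cartan homotopy formula therefore contracts all these summands at once.

The second concerns a torsion element $v$ with centralizer $Z$. Its summand is the complex of $Z$-coinvariants of a twisted Bar complex $E$. We tensor $E$ with the Rips complex $P$ of $Z/v^{\Z}$ and consider the two augmentations
\begin{equation}\label{zigzag}
E\ \longleftarrow\ E\otimes P\ \longrightarrow\ CC(\C)\otimes P .
\end{equation}
Each factor can be contracted towards a vertex of the other one. This inverts both maps equivariantly, up to errors which are nilpotent because $P$ has finite length. Only finitely many operators are ever composed, so crude polynomial bounds suffice.

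Let $\Gamma_{tors}$ be the set of torsion elements of $\Gamma$, with the conjugation action, and put
\[
\HH(\Gamma)\,=\,H_*(\Gamma,Ad(\C\Gamma_{tors})).
\]
We regard this space as a $\Z/2\Z$-graded complex with zero differential.

\begin{theorem}[Puschnigg \cite{Pu3}]\label{main}
For a word-hyperbolic group $\Gamma$, the analytic cyclic bicomplex of $\ell^1(\Gamma)$ is canonically isomorphic to $\HH(\Gamma)$ in the derived ind-category. For any two word-hyperbolic groups one has
\[
HC_*^{loc}(\ell^1(\Gamma),\ell^1(\Gamma'))\,\simeq\,\Hom_\C(\HH(\Gamma),\HH(\Gamma')).
\]
\end{theorem}

The proof quotes three things: the Cartan homotopy formula (Theorem \ref{cartan}), textbook facts on centralizers and stable length in hyperbolic groups (Theorem \ref{gromov}), and the limit theorem (Theorem \ref{limit}). The last holds for every finitely generated group and is also quoted in \cite{Pu3}. No result proved in \cite{Pu3} is used.

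Several of the ideas are borrowed. The decomposition over conjugacy classes and the twisted Bar complex are due to Burghelea \cite{Bu} and Nistor \cite{Ni}, and the vanishing of the classes of infinite order is the analytic counterpart of their algebraic calculation. Goodwillie \cite{Go} used the Cartan formula to remove the parts of nonzero weight from the periodic homology of a graded algebra; we apply his argument to a groupoid algebra. Summing prism operators along a combing is Meyer's method \cite{Me1}, and (\ref{zigzag}) is the classical way of comparing two resolutions. Hochschild and cyclic (co)homology of group algebras under growth conditions has been studied, one degree at a time, by Ji, Ogle and Ramsey \cite{JOR}, Engel \cite{En}, and Chen, Wang, Xie and Yu \cite{CWXY}. What appears to be new here is the use of the two observations above to control all degrees simultaneously.

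Section 2 contains the algebra and section 3 the geometry that we need. In section 4 we construct contractions with polynomial bounds, and in section 5 we use them to calculate $CC(\C\Gamma)$. Section 6 deals with completions. Theorem \ref{main} is proved in section 7, together with its periodic and entire versions and its version with coefficients.

\section{Cyclic homology of group algebras}

\subsection{The cyclic bicomplex \cite{Co1}, \cite{Lo}}

For a complex algebra $A$ put $M_n=A^{\otimes(n+1)}$ for $n\geq0$, and $M_{-1}=0$. The face $\partial_i:M_n\to M_{n-1}$ multiplies the entries $a_i$ and $a_{i+1}$ if $i<n$. Moreover
\[
\begin{aligned}
\partial_n(a_0\otimes\dots\otimes a_n)&=a_na_0\otimes a_1\otimes\dots\otimes a_{n-1},\\
T(a_0\otimes\dots\otimes a_n)&=(-1)^na_n\otimes a_0\otimes\dots\otimes a_{n-1}.
\end{aligned}
\]
On $M_n$ put
\[
b=\sum_{i=0}^n(-1)^i\partial_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^i\partial_i,\qquad N=\sum_{i=0}^nT^i .
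\]
The space of $n$-forms is $\Omega^nA=M_n\oplus M_{n-1}$. Its two summands are spanned by the forms $a_0da_1\dots da_n$ and $da_1\dots da_n$. The {\bf cyclic bicomplex} $CC(A)$ is $\bigoplus_n\Omega^nA$, graded by parity, with the sum of the Hochschild and Connes operators as differential:
\begin{equation}\label{D}
D(\omega,\omega')\,=\,(b\omega+(1-T)\omega',\ N\omega-b'\omega').
\end{equation}
The same formula defines a complex $CC(M)$ for any precyclic module, that is, any family $(M_n,\partial_i,T)$ obeying the same relations. Throughout, $[\ ,\ ]$ applied to operators is the graded commutator.

\subsection{The homogeneous decomposition \cite{Bu}, \cite{Ni}}

The tensors $g_0\otimes\dots\otimes g_n$ with $g_0\cdots g_n$ in a given conjugacy class $\langle v\rangle$ of $\Gamma$ span a subcomplex $CC(\C\Gamma)_{\langle v\rangle}$. The sum of these subcomplexes over the classes of infinite order is denoted by $CC(\C\Gamma)_{inhom}$.

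Let $v$ be a torsion element. Write $Z=Z(v)$ for its centralizer, $U=v^{\Z}$ and $Q=Z/U$. Let $V$ be the vector space with basis $\Gamma$, on which $\Gamma$ acts by left translation. Let $\varepsilon:V\to\C$ send every basis vector to $1$. The coinvariants
\[
M^v_n\,=\,(V^{\otimes(n+1)})_U
\]
have a basis of $U$-orbits $[x_0,\dots,x_n]$. They form a precyclic module, in which $\partial_i$ applies $\varepsilon$ to the $i$-th factor and
\[
T[x_0,\dots,x_n]=(-1)^n[v^{-1}x_n,x_0,\dots,x_{n-1}].
\]
We call $E=CC(M^v)$ the {\bf twisted Bar complex}. The group $Q$ acts on it by left translation. The map
\begin{equation}\label{p}
[x_0,\dots,x_n]\ \mapsto\ x_n^{-1}vx_0\otimes x_0^{-1}x_1\otimes\dots\otimes x_{n-1}^{-1}x_n
\end{equation}
commutes with the faces and with $T$. The image determines the elements $x_{i-1}^{-1}x_i$ and $x_0^{-1}vx_0$, and so determines the simplex up to translation by $Z$. Hence (\ref{p}) gives an isomorphism
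\[
E_Q\,\simeq\,CC(\C\Gamma)_{\langle v\rangle}.
\]
The maps $\varepsilon^{\otimes(n+1)}$ define a $Q$-invariant chain map $\pi:E\to CC(\C)$.

\subsection{Two homotopy formulas}

\begin{theorem}[Cartan homotopy formula; \cite{Ri}, \cite{Go}, {\cite[4.1.8]{Lo}}]\label{cartan}
Let $\xi$ be a derivation of an algebra $A$. Define operators on $CC(A)$ by
\[
\begin{aligned}
i_\xi(a_0da_1\dots da_n)&=(-1)^{n+1}\,\xi(a_n)a_0\,da_1\dots da_{n-1},\\
I_\xi(a_0da_1\dots da_n)&=\sum_{1\leq i\leq j\leq n}(-1)^{in+1}\,da_i\dots d\xi(a_j)\dots da_n\,da_0\dots da_{i-1}.
\end{aligned}
\]
Here $a_0$ may be an adjoined unit, whose differential is zero, and both operators vanish for $n=0$. Then $[D,i_\xi+I_\xi]$ is the Lie derivative $\mathcal L_\xi$, which applies $\xi$ to each entry in turn and adds the results.
\end{theorem}

The second formula is a prism operator on $E$, symmetrized so as to be compatible with the cyclic structure. A $U$-equivariant linear map $F:V\to V$ with $\varepsilon F=\varepsilon$ induces a chain map $F_*:E\to E$ through its tensor powers. Given two such maps $F$ and $G$, put $F_t=(1-t)F+tG$ and $\dot F=G-F$. Define $h_i:M^v_n\to M^v_{n+1}$, for $0\leq i\leq n$, by
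\[
h_i[x_0,\dots,x_n]=(-1)^i\,F_tx_0\otimes\dots\otimes F_tx_i\otimes\dot Fx_i\otimes F_tx_{i+1}\otimes\dots\otimes F_tx_n ,
\]
and put
\[
h=\sum_{i=0}^nh_i,\qquad h'=h+Th_n,\qquad
\Phi(F,G)(\omega,\omega')=\int_0^1(h\omega,-h'\omega')\,dt .
\]

\begin{lemma}\label{prism}
One has $[D,\Phi(F,G)]=G_*-F_*$ and $\pi\,\Phi(F,G)=0$.
\end{lemma}

\begin{proof}
The second identity holds because $\varepsilon\dot F=0$. For the first, let $\mathcal L=\frac{d}{dt}F_t^{\otimes(n+1)}$. By (\ref{D}) it suffices to prove
\[
[b,h]=\mathcal L,\qquad [b',h']=\mathcal L,\qquad h(1-T)=(1-T)h',\qquad Nh=h'N .
\]
Directly from the definition,
\[
\partial_jh_i=-h_{i-1}\partial_j\ \ (j<i),\qquad \partial_{i+1}h_i=0,\qquad
\partial_{j+1}h_i=h_i\partial_j\ \ (j>i),
\]
and $\sum_i(-1)^i\partial_ih_i=\mathcal L$. Therefore $[b,h]=[b',h]=\mathcal L$. The operator $k=Th_n$ is given by
\[
k[x_0,\dots,x_n]=-v^{-1}\dot Fx_n\otimes F_tx_0\otimes\dots\otimes F_tx_n .
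\]
It satisfies $\partial_0k=0$ and $\partial_{j+1}k=k\partial_j$ for $j<n$. So $[b',k]=0$, which gives $[b',h']=\mathcal L$.

Since $F$ and $G$ commute with $v$, we have $h_{i+1}T=Th_i$ for $i<n$, and $h_0T=T^2h_n$. Summation gives $hT=T(h-h_n)+T^2h_n$, which is the third identity. Finally $h_i=T^ih_0T^{-i}$, so that $Nh$ and $h'N$ both equal $Nh_0N$.
\end{proof}

\section{Hyperbolic groups}

From now on $\Gamma$ is a word-hyperbolic group with unit $e$, word length $\ell$ and word metric $d(x,y)=\ell(x^{-1}y)$. We fix an integer $\delta\geq1$ such that each side of a geodesic triangle in the Cayley graph lies within distance $\delta$ of the union of the other two. The letter $C$ denotes constants which may change from line to line. They may depend on the group and on a fixed torsion element.

\begin{theorem}[Gromov; {\cite[III.$\Gamma$.3.6--3.10, 3.15--3.17]{BH}}]\label{gromov}
\leavevmode
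\begin{itemize}
\item[a)] Every centralizer $Z(v)$ is word-hyperbolic, and its inclusion in $\Gamma$ is a quasi-isometric embedding.
\item[b)] If $v$ has infinite order, then $v^{\Z}$ has finite index in $Z(v)$.
\item[c)] There is $\epsilon_0>0$ such that $\ell^{st}(v)=\lim_n\ell(v^n)/n\geq\epsilon_0$ for all $v$ of infinite order.
\end{itemize}
\end{theorem}

\subsection{Geodesics and torsion elements}

The two lemmas of this subsection are standard; the second is the quasi-centre argument of \cite[III.$\Gamma$.3.2--3.3]{BH}. Choose geodesics $\gamma_{x,y}$ from $x$ to $y$, for all $x,y\in\Gamma$, such that $\gamma_{gx,gy}=g\gamma_{x,y}$. They have unit speed and are constant after reaching $y$.

\begin{lemma}\label{fellow}
If $d(x,x')\leq a$ and $d(y,y')\leq a$, then
\[
d(\gamma_{x,y}(k),\gamma_{x',y'}(k))\leq3a+4\delta\qquad\mbox{for all }k\geq0 .
\]
\end{lemma}

\begin{proof}
This is clear if both geodesics have reached their endpoints. By symmetry we may therefore assume $k\leq d(x,y)$. Geodesic quadrilaterals are $2\delta$-slim, so $\gamma_{x,y}(k)$ is within $a+2\delta$ of a point $\gamma_{x',y'}(t)$ with $t\leq d(x',y')$. Comparing distances from the initial points gives $|k-t|\leq2a+2\delta$.
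\end{proof}

\begin{lemma}\label{retract}
There are only finitely many conjugacy classes of torsion elements. For each torsion element $v$ there is a $Z(v)$-equivariant map $r:\Gamma\to Z(v)$ with
\[
d(x,r(x))\,\leq\,C\,(d(x,vx)+1)\qquad\mbox{for all }x\in\Gamma .
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $\rad(y)=\max_{u\in U}d(y,ux)$ for $y\in\Gamma$. Let $y$ minimize this function. Then so does $vy$, and
\[
d(x,y)\leq\rad(y)\leq\rad(x)\leq\#U\cdot d(x,vx).
\]
Let $l=d(y,vy)$, and let $m$ be a vertex of a geodesic $[y,vy]$ at distance at least $(l-1)/2$ from both ends. For every $u\in U$ the point $m$ is within $\delta$ of $[y,ux]$ or of $[vy,ux]$. In either case $d(m,ux)\leq\rad(y)+2\delta-(l-1)/2$. Minimality of $y$ forces
\[
\ell(y^{-1}vy)=l\leq4\delta+1 .
\]
This proves the first assertion. It also shows that $y$ lies in one of finitely many cosets $Z(v)y_i$, so that $d(y,Z(v))\leq C$. Now let $r(x)$ be a point of $Z(v)$ nearest to $x$. The choice can be made equivariantly, because $Z(v)$ acts freely on $\Gamma$.
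\end{proof}

\subsection{Elements of infinite order}

\begin{lemma}\label{cocycle}
There are real numbers $\kappa(u,g)$, defined for $u\in\Gamma$ of infinite order and $g\in\Gamma$, such that
\[
\kappa(u,gg')=\kappa(u,g)+\kappa(g^{-1}ug,g'),\qquad\kappa(u,u)=1,\qquad|\kappa(u,g)|\leq\ell(g)/\epsilon_0 .
\]
\end{lemma}

\begin{proof}
Choose a representative $v$ of each class of infinite order, and let $m$ be the index of $v^{\Z}$ in $Z(v)$. Since $v^{\Z}$ is central, the transfer homomorphism $Z(v)\to v^{\Z}$ is $z\mapsto z^m$. So the equation $z^m=v^{m\chi(z)}$ defines a homomorphism $\chi:Z(v)\to{\mathbb Q}$ with $\chi(v)=1$. Taking stable lengths gives
\[
|\chi(z)|=\ell^{st}(z)/\ell^{st}(v)\leq\ell(z)/\epsilon_0 .
\]
Extend $\chi$ to $\Gamma$ by McShane's formula \cite{Mc}:
\[
f(x)\,=\,\inf_{z\in Z(v)}\big(\chi(z)+d(z,x)/\epsilon_0\big).
\]
The infimum is at least $-\ell(x)/\epsilon_0$. The function $f$ is $\epsilon_0^{-1}$-Lipschitz, and $f(zx)=\chi(z)+f(x)$ for $z\in Z(v)$. Therefore
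\[
\kappa(x^{-1}vx,\,g)\,=\,f(xg)-f(x)
\]
is well defined. The first property is a telescoping sum, the second is $f(vx)-f(x)=1$, and the third is the Lipschitz bound.
\end{proof}

\section{Controlled resolutions}

\subsection{Controlled maps}

\begin{definition}\label{controlled}
A {\bf weighted space} is a $\Z/2\Z$-graded vector space with a homogeneous basis, given up to signs. Each basis vector $\alpha$ has a {\bf degree} $\deg\alpha\in{\mathbb N}$ and a {\bf size} $|\alpha|\geq\max(1,\deg\alpha)$. A linear map $\varphi$ of weighted spaces is {\bf controlled} if there is a constant $C$ with the following property. For every basis vector $\alpha$, the expansion $\varphi\alpha=\sum a_\beta\beta$, with all $a_\beta\neq0$, satisfies
\[
|\deg\beta-\deg\alpha|\leq C,\qquad|\beta|\leq C|\alpha|,\qquad\sum|a_\beta|\leq C|\alpha|^C .
\]
\end{definition}

Sums and composites of controlled maps are controlled, so we have an additive category. Nothing changes if the size is replaced by a comparable one, meaning that the ratio is bounded above and below. If a group permutes the bases up to sign, preserving degree and size, then the nonzero images of the basis vectors make the coinvariants a weighted space. Equivariant controlled maps descend to controlled maps of coinvariants.

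In $CC(\C\Gamma)$ the degree is that of differential forms. The basis vector $g_0\otimes\dots\otimes g_n$, in either copy of $M_n$, has size $\sum_i(1+\ell(g_i))$. This includes $CC(\C)$, the case of the trivial group. We pull these sizes back to $E$ by (\ref{p}). Thus $\alpha=[x_0,\dots,x_n]$ has size
\[
|\alpha|=n+1+d(x_0,x_1)+\dots+d(x_{n-1},x_n)+d(x_n,vx_0),
\]
and in particular
\begin{equation}\label{small}
d(x_i,x_j)\leq|\alpha|,\qquad d(x_i,vx_i)\leq|\alpha| .
\end{equation}
Faces do not increase the size and $T$ preserves it, so all these differentials are controlled.

For the rest of this section fix a torsion element $v$. The group $Q=Z/U$ is quasi-isometric to $Z$, hence hyperbolic. We give it a word metric.

\begin{definition}
A {\bf complex over $Q$} is a weighted space with a controlled differential $D$ and the following data.
\begin{itemize}
\item An action of $Q$ by chain maps, which permutes the basis up to sign and preserves degree and size.
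\item A finite, possibly empty, set $\supp\alpha\subset Q$ for each basis vector $\alpha$. It depends equivariantly on $\alpha$, has diameter at most $C|\alpha|$, and contains the support of every basis vector occurring in $D\alpha$.
\end{itemize}
For $q\in Q$ put $|\alpha|_q=|\alpha|+\diam(\supp\alpha\cup\{q\})$. A {\bf pointed contraction} is an odd operator $s$ with $[D,s]=1$ which is controlled for the size $|\cdot|_e$. It need not be equivariant.
\end{definition}

We regard $\C$ and $CC(\C)$ as complexes over $Q$ with trivial action and empty supports; the basis vector of $\C$ has degree $0$ and size $1$. The cone of a chain map $\varphi:K\to L$ is $K\oplus L[1]$, with differential $(a,c)\mapsto(Da,\varphi a-Dc)$.

\subsection{The Rips complex}

In this subsection $d$, $\ell$ and $\delta$ refer to $Q$. Fix $R\geq4\delta$. The {\bf Rips complex} $P$ has as basis in dimension $m$ the nonzero exterior products $q_0\wedge\dots\wedge q_m$, where $\{q_0,\dots,q_m\}\subset Q$ has diameter at most $R$. Its differential is the simplicial boundary. Such a basis vector has the parity of $m$, degree $0$, size $1$ and support $\{q_0,\dots,q_m\}$. Since balls in $Q$ are finite, $P$ has finite length and finitely many $Q$-orbits of basis vectors. Let $P^+$ be the cone of the augmentation $P\to\C$, with $\C$ placed in dimension $-1$.

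The next proof is Rips' argument (see \cite[III.$\Gamma$.3.23]{BH}), with a count of the steps.

\begin{lemma}\label{rips}
$P^+$ has a pointed contraction which raises the dimension by one.
\end{lemma}

\begin{proof}
For $x\in Q$ let $x'$ be the point at distance $\min(2\delta,\ell(x))$ from $x$ on a chosen geodesic $[x,e]$. We claim that
\begin{equation}\label{push}
\ell(y)\leq\ell(x),\ \ d(x,y)\leq R\quad\Longrightarrow\quad d(x',y)\leq R .
\end{equation}
This is clear if $x'=e$. Otherwise $d(x,x')=2\delta$, and $x'$ is within $\delta$ of a point $z$ on $[x,y]$ or on $[e,y]$. In the first case $d(x,z)\geq\delta$, so $d(x',y)\leq d(x,y)$. In the second case $d(e,z)\geq\ell(x)-3\delta$, so $d(x',y)\leq4\delta$.

Let $B_k$ be the ball of radius $k$ about $e$. For $k\geq1$ let $g_k:Q\to Q$ send $x$ to $x'$ if $\ell(x)=k$, and fix all other points. Then $g_k(B_k)\subset B_{k-1}$. If $X\subset B_k$ has diameter at most $R$, then so does $X\cup g_kX$. Indeed, (\ref{push}) bounds $d(x',y)$, and a second application, to the pair $(y,x')$, bounds $d(y',x')$ when both points move.

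Put $f_k=g_{k+1}\circ g_{k+2}\circ\cdots:Q\to B_k$, a finite composition at each point. This map does not increase length and fixes $B_k$. Moreover $f_{k-1}=g_kf_k$, and $f_0$ is constant. By descending induction on $k$, the set $f_{k-1}X\cup f_kX$ has diameter at most $R$ whenever $X$ does. Fix a total order on $Q$. Put $s(1)=e$ and, for $q_0<\dots<q_m$,
\[
s(q_0\wedge\dots\wedge q_m)=\sum_{k\geq1}\sum_{i=0}^m(-1)^i\,f_{k-1}q_0\wedge\dots\wedge f_{k-1}q_i\wedge f_kq_i\wedge\dots\wedge f_kq_m .
\]
The $k$-th term is the usual prism homotopy from $f_{k-1}$ to $f_k$, so $[D,s]=1$ by telescoping. With $l=\max_i\ell(q_i)$, only the terms $k\leq l$ are nonzero, and all their vertices lie in $B_l$. As $m$ is bounded, $s$ is controlled for $|\cdot|_e$.
\end{proof}

In particular $P$ is a resolution of $\C$. Its terms are finite sums of $\C Z$-modules induced from characters of finite subgroups, and so are projective. Hence $P_Q=P_Z$ is a finite dimensional complex with homology $H_*(Z,\C)$.

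\subsection{The twisted Bar complex}

With $r$ as in Lemma \ref{retract}, define
\[
\supp[x_0,\dots,x_n]=\{r(x_0)U,\dots,r(x_n)U\}\subset Q .
\]
Since $r(ux)U=r(x)U$ for $u\in U$, this set is well defined and unchanged by $T$. By Lemma \ref{retract} and (\ref{small}), the vertices of $\alpha=[x_0,\dots,x_n]$ satisfy $d(x_i,r(x_i))\leq C|\alpha|$. By Theorem \ref{gromov}\,a), distances between points of $Z$ measured in $\Gamma$ and in $Q$ are bounded by affine functions of each other. It follows that $\diam\supp\alpha\leq C|\alpha|$, so $E$ is a complex over $Q$. It also follows that
\begin{equation}\label{compare}
|\alpha|_e\quad\mbox{is comparable to}\quad|\alpha|+\max_i\ell(x_i).
\end{equation}
Let $E^+$ be the cone of $\pi:E\to CC(\C)$.

\begin{lemma}\label{bar}
$E^+$ has a pointed contraction.
\end{lemma}

\begin{proof}
For $k\in{\mathbb N}$ define $U$-equivariant maps $G_k:V\to V$ with $\varepsilon G_k=\varepsilon$ by
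\[
G_k(x)=\frac1{\#U}\sum_{u\in U}\gamma_{u,x}(k).
\]
Then $G_k(x)=x$ for $k\geq\ell(x)+C$, and $G_0$ sends every $x$ to the average $\bar u$ of the elements of $U$. So $(G_0)_*=\iota\pi$, where $\iota:CC(\C)\to E$ is the chain map $1^{\otimes(n+1)}\mapsto\bar u^{\otimes(n+1)}$. Note that $\pi\iota=1$. Put
\[
\Phi=\sum_{k\geq0}\Phi(G_k,G_{k+1}).
\]
On $\alpha=[x_0,\dots,x_n]$ only the terms with $k\leq\max_i\ell(x_i)+C$ are nonzero. Lemma \ref{prism} gives $[D,\Phi]=1-\iota\pi$ and $\pi\Phi=0$. Consequently
\[
s(\omega,c)=(\Phi\omega+\iota c,\,0)
\]
is a contraction of $E^+$.

It remains to check control, which is clear for $\iota$. The sum of the absolute values of the coefficients of $\Phi(G_k,G_{k+1})\alpha$ is at most $2(n+2)$. Up to an application of $T$, each simplex in this chain is of the form $[y_0,\dots,y_i,y_i',\dots,y_n]$. Here every vertex with index $j$ equals $\gamma_{u,x_j}(k)$ or $\gamma_{u,x_j}(k+1)$ for some $u\in U$, and so has length at most $\ell(x_j)+C$. By Lemma \ref{fellow}, consecutive vertices with indices $j$ and $j+1$ are at distance at most $3d(x_j,x_{j+1})+C$, and $d(y_i,y_i')\leq C$. Since $v\gamma_{u,x_0}=\gamma_{vu,vx_0}$, we also have $d(y_n,vy_0)\leq3d(x_n,vx_0)+C$. So the simplex has size at most $C|\alpha|$. By (\ref{compare}), $\Phi$ is controlled for $|\cdot|_e$.
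\end{proof}

\subsection{Making contractions equivariant}

If $K$ and $L$ are complexes over $Q$, we give the graded tensor product $K\otimes L$ the diagonal action. Degrees are added, and
\[
|\alpha\otimes\beta|=|\alpha|+|\beta|+\diam(\supp\alpha\cup\supp\beta).
\]
The operators $D\otimes1$ and $1\otimes D$ are controlled, because they do not enlarge supports.

\begin{prop}\label{key}
The complexes $P^+\otimes E$ and $E^+\otimes P$ have $Q$-equivariant controlled contractions.
\end{prop}

\begin{proof}
Write either complex as $K\otimes L$, and let $s$ be the pointed contraction of $K$ from Lemma \ref{rips} or Lemma \ref{bar}. In both cases the basis vectors of $L$ have nonempty supports. Define an equivariant operator by
\[
\sigma(\alpha\otimes\beta)=\frac1{\#\supp\beta}\sum_{q\in\supp\beta}(qsq^{-1}\alpha)\otimes\beta .
\]
The operator $qsq^{-1}$ is controlled for $|\cdot|_q$, with a constant independent of $q$. For $q\in\supp\beta$ and basis vectors $\alpha,\alpha'$ of $K$ one has
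\[
|\alpha|_q\leq|\alpha\otimes\beta|,\qquad|\alpha'\otimes\beta|\leq|\alpha'|_q+|\alpha\otimes\beta| .
\]
Hence $\sigma$ is controlled.

An average of contractions is a contraction, so $[D\otimes1,\sigma]=1$. The total differential therefore satisfies
\[
[D,\sigma]=1+\nu,\qquad\nu=[1\otimes D,\sigma].
\]
This identity shows that $\nu$ commutes with $D$. If $K=P^+$, then $\nu$ raises the dimension in the first factor by one. If $L=P$, it lowers the dimension in the second factor by one. As $P$ has finite length, $\nu$ is nilpotent in both cases. The finite sum $\sigma\sum_{k\geq0}(-\nu)^k$ is the required contraction.
\end{proof}

\section{The contributions of the conjugacy classes}

A {\bf controlled homotopy equivalence} is a chain homotopy equivalence in the category of weighted spaces and controlled maps. Thus the map, its homotopy inverse and both homotopies are controlled. For a finite dimensional graded space $W$, we regard $CC(\C)\otimes W$ as a finite sum of copies of $CC(\C)$ with shifted parities.

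\begin{prop}\label{elliptic}
For a torsion element $v$ there is a controlled homotopy equivalence
\[
CC(\C\Gamma)_{\langle v\rangle}\,\simeq\,CC(\C)\otimes H_*(Z(v),\C).
\]
\end{prop}

\begin{proof}
Up to the order of the factors and comparable sizes, the cones of the two maps in (\ref{zigzag}) are $P^+\otimes E$ and $E^+\otimes P$. In any additive category, a chain map with contractible cone is a homotopy equivalence. By Proposition \ref{key}, both maps are therefore equivariant controlled homotopy equivalences. Taking coinvariants gives controlled homotopy equivalences
\[
CC(\C\Gamma)_{\langle v\rangle}=E_Q\ \longleftarrow\ (E\otimes P)_Q\ \longrightarrow\ CC(\C)\otimes P_Q .
\]
Finally, the finite dimensional complex $P_Q$ is homotopy equivalent to its homology $H_*(Z(v),\C)$.
\end{proof}

\begin{prop}\label{inhom}
$CC(\C\Gamma)_{inhom}$ has a controlled contraction.
\end{prop}

\begin{proof}
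Let $\mathcal R$ be the algebra of the conjugation groupoid. It has a basis of pairs $(u,g)$, with $u\in\Gamma$ of infinite order and $g\in\Gamma$, and its product is
\[
(u,g)\cdot(u',g')=\begin{cases}(u,gg')&\mbox{if }u'=g^{-1}ug,\\0&\mbox{otherwise.}\end{cases}
\]
By Lemma \ref{cocycle}, $\xi(u,g)=\kappa(u,g)\cdot(u,g)$ is a derivation of $\mathcal R$. Consider the map
\[
g_0\otimes\dots\otimes g_n\ \mapsto\ (u_0,g_0)\otimes\dots\otimes(u_n,g_n),\qquad u_i=g_i\cdots g_ng_0\cdots g_{i-1}.
\]
Since $u_{i+1}=g_i^{-1}u_ig_i$, with indices modulo $n+1$, it commutes with the faces and with $T$. So it identifies $CC(\C\Gamma)_{inhom}$ with a subcomplex of $CC(\mathcal R)$. On this subcomplex $\mathcal L_\xi$ is multiplication by
\[
\sum_{i=0}^n\kappa(u_i,g_i)=\kappa(u_0,g_0\cdots g_n)=\kappa(u_0,u_0)=1 .
\]
Each term of $i_\xi$ or $I_\xi$ is a face or a cyclic permutation of the given tensor, multiplied by one of the numbers $\pm\kappa(u_j,g_j)$. Hence $i_\xi+I_\xi$ preserves the subcomplex, and contracts it by Theorem \ref{cartan}. This operator changes degrees by one and does not increase sizes. On a basis vector $\alpha$, the absolute values of its coefficients add up to at most $|\alpha|^2/\epsilon_0$.
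\end{proof}

\begin{theorem}\label{algebraic}
The space $\HH(\Gamma)$ is finite dimensional, and there is a controlled homotopy equivalence
\[
CC(\C\Gamma)\,\simeq\,CC(\C)\otimes\HH(\Gamma),
\]
which is canonical up to controlled homotopy.
\end{theorem}

\begin{proof}
By Shapiro's lemma, $\HH(\Gamma)$ is the sum of the spaces $H_*(Z(v),\C)$ over the torsion classes. These classes are finite in number by Lemma \ref{retract}. So Propositions \ref{elliptic} and \ref{inhom} give the equivalence.

The maps (\ref{zigzag}) which define it are augmentations, and depend only on $v$ and $P$. Other choices of generators or of $r$ give comparable sizes. Any two Rips complexes of $Q$ lie in a third, and the inclusions commute with (\ref{zigzag}). Replacing $v$ by $gvg^{-1}$ transports the construction by left translation by $g$, which is compatible with (\ref{p}) and with Shapiro's isomorphism.
\end{proof}

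\section{Local cyclic homology of group Banach algebras}

\subsection{Local cyclic cohomology \cite{Pu1}}

Let $B$ be a Banach algebra and $\varrho>1$. The Fr\'echet complex $CC^{(\varrho)}(B)$ is the completion of $CC(B)$ for the seminorms obtained, for each $m\in{\mathbb N}$, by summing the projective tensor norms on the spaces $\Omega^nB$ with the weights
\begin{equation}\label{weights}
\frac{(2+2c)^m}{c!}\,\varrho^{-c},\qquad c=\lfloor n/2\rfloor .
\end{equation}
For a compact subset $K$ of the open unit ball of a Banach algebra $A$, let $A_K$ be the completion of the subalgebra generated by $K$ for the largest submultiplicative seminorm that is at most one on $K$. One forms the formal inductive limits
\[
\CC(B)=\ilim{\varrho\to\infty}CC^{(\varrho)}(B),\qquad\CC^\omega(A)=\ilim{K}\CC(A_K).
\]
The second is the {\bf analytic cyclic bicomplex} of $A$. Both are objects of the homotopy category $Ho$ of ind-complexes, in which chain maps and homotopies are morphisms of ind-Fr\'echet spaces. An object is weakly contractible if every morphism to it from a constant ind-complex vanishes in $Ho$. Inverting the morphisms with weakly contractible cone yields the {\bf derived ind-category} $\mathcal D$, and by definition
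\[
HC_*^{loc}(A,B)=Mor_*^{\mathcal D}(\CC^\omega(A),\CC^\omega(B)).
\]

For $\lambda>1$ let $\ell^1_\lambda(\Gamma)$ be the completion of $\C\Gamma$ in the norm $\sum_g|a_g|\lambda^{\ell(g)}$. The following is an instance of the compatibility of the theory with topological direct limits, and has nothing to do with hyperbolicity.

\begin{theorem}[Limit theorem; {\cite[3.5, 3.7, 4.2]{Pu2}}, see also \cite{Pu1}]\label{limit}
For every finitely generated group $\Gamma$, the canonical morphism
\[
\ilim{\lambda\to1^+}\CC(\ell^1_\lambda(\Gamma))\,\longrightarrow\,\CC^\omega(\ell^1(\Gamma))
\]
is an isomorphism in $\mathcal D$.
\end{theorem}

\subsection{Completing controlled maps}

Write $\widehat{CC}(B)$ for the continuous periodic complex, the product of the projective completions of the spaces $\Omega^nB$.

\begin{lemma}\label{extend}
Let $\Gamma_1,\Gamma_2$ be finitely generated groups, and let $\varphi:CC(\C\Gamma_1)\to CC(\C\Gamma_2)$ be a controlled linear map. For each $\lambda>1$ there is $\mu>1$ such that $\varphi$ extends to continuous maps
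\[
\widehat{CC}(\ell^1_\lambda(\Gamma_1))\to\widehat{CC}(\ell^1_\mu(\Gamma_2))
\quad\mbox{and}\quad
CC^{(\varrho)}(\ell^1_\lambda(\Gamma_1))\to CC^{(\lambda^2\varrho)}(\ell^1_\mu(\Gamma_2))
\]
for all $\varrho>1$.
\end{lemma}

\begin{proof}
The projective tensor norm is a weighted $\ell^1$-norm. A basis vector $\alpha$ with entries $g_i$ has norm $\lambda^{w(\alpha)}$, where $w(\alpha)=\sum_i\ell(g_i)$. If $c=\lfloor\deg\alpha/2\rfloor$, then $w(\alpha)\leq|\alpha|\leq w(\alpha)+2c+2$.

Take an integer $C$ as in Definition \ref{controlled}, and choose $\mu>1$ with $\mu^C<\lambda$. For $\varphi\alpha=\sum a_\beta\beta$ we get
\[
\sum|a_\beta|\,\mu^{w(\beta)}\,\leq\,C|\alpha|^C\mu^{C|\alpha|}\,\leq\,C'\lambda^{|\alpha|}\,\leq\,C'\lambda^{2c+2}\,\lambda^{w(\alpha)} .
\]
As the degree changes by at most $C$, this proves the first assertion. For the second, the factor $\lambda^{2c}$ is absorbed by the passage from $\varrho$ to $\lambda^2\varrho$. The change of degree multiplies (\ref{weights}) by at most a constant times $(2+2c)^C$, and this is absorbed by raising $m$ in the source.
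\end{proof}

We also need the well known calculation for the ground field.

\begin{lemma}\label{point}
The projection onto $\Omega^0\C=\C$ is a continuous homotopy equivalence on $\widehat{CC}(\C)$, and on $CC^{(\varrho)}(\C)$ for $\varrho>4$, with homotopy inverse and homotopy independent of $\varrho$.
\end{lemma}

\begin{proof}
Let $e$ be the unit of $\C$ and $1$ the adjoined unit. Put $x_0=e$ and $z_0=de$, and for $k\geq1$ put
\[
x_k=(e-\tfrac12)(de)^{2k},\qquad y_k=(de)^{2k},\qquad z_k=(de)^{2k+1}.
\]
By (\ref{D}),
\[
Dy_k=(2e-1)(de)^{2k-1},\qquad Dx_0=z_0,\qquad Dx_k=\tfrac12z_{k-1}+(2k+1)z_k .
\]
The $y_k$ and $Dy_k$ span a contractible direct summand. On the span of the $x_k$ and $z_k$, put $\sigma x_k=0$ and
\[
\sigma z_{k-1}=2\sum_{j\geq0}(-2)^j(2k+1)(2k+3)\cdots(2k+2j-1)\,x_{k+j}.
\]
The $j$-th coefficient is at most $2\cdot4^j(k+j)!/k!$ in absolute value, so $\sigma$ is continuous on the completions in question. One has $D\sigma z_{k-1}=z_{k-1}$ and $\sigma Dx_k=x_k$ for $k\geq1$. Thus $1-[D,\sigma]$ is the projection onto $\Omega^0\C$, followed by $x_0\mapsto x_0-\sigma z_0$.
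\end{proof}

\section{Main results}

\begin{theorem}\label{ho}
For a word-hyperbolic group $\Gamma$ there are canonical isomorphisms in $Ho$
\[
\ilim{\lambda\to1^+}\CC(\ell^1_\lambda(\Gamma))\ \simeq\ \HH(\Gamma)\ \simeq\ \ilim{\lambda\to1^+}\widehat{CC}(\ell^1_\lambda(\Gamma)).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{extend} to the matrix entries of the two chain maps and the two homotopies provided by Theorem \ref{algebraic}. They extend to morphisms of ind-Fr\'echet spaces. The identities between them persist, since $CC(\C\Gamma)$ and $CC(\C)$ are dense in all their completions. So the two ind-complexes are isomorphic in $Ho$ to $\CC(\C)\otimes\HH(\Gamma)$ and $\widehat{CC}(\C)\otimes\HH(\Gamma)$ respectively. Lemma \ref{point} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{limit} and \ref{ho} give $\CC^\omega(\ell^1(\Gamma))\simeq\HH(\Gamma)$ in $\mathcal D$, and likewise for $\Gamma'$. A constant ind-complex has no nonzero morphisms to a weakly contractible one, so the morphisms out of it are the same in $Ho$ and in $\mathcal D$. Therefore
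\[
HC_*^{loc}(\ell^1(\Gamma),\ell^1(\Gamma'))\simeq Mor_*^{Ho}(\HH(\Gamma),\HH(\Gamma'))=\Hom_\C(\HH(\Gamma),\HH(\Gamma')).\qedhere
\]
\end{proof}

Taking one of the groups to be trivial, we see that the local cyclic homology of $\ell^1(\Gamma)$ is $\HH(\Gamma)$ and that its local cyclic cohomology is the dual space $\HH(\Gamma)^*$. The other results of \cite[section 7]{Pu3} follow as well.

\begin{cor}
Let $HP$ denote continuous periodic cyclic (co)homology and $HC_\epsilon$ entire cyclic cohomology \cite{Co2}. For a word-hyperbolic group $\Gamma$ one has, as $\lambda\to1^+$,
\[
\varinjlim HP_*(\ell^1_\lambda(\Gamma))\simeq\HH(\Gamma),\qquad
\varprojlim HP^*(\ell^1_\lambda(\Gamma))\simeq\HH(\Gamma)^*\simeq\varprojlim HC^*_\epsilon(\ell^1_\lambda(\Gamma)).
\]
\end{cor}

\begin{proof}
The periodic statements follow from Theorem \ref{ho} by taking homology and cohomology. The entire cochains on $B$ are the functionals which are continuous on $CC^{(\varrho)}(B)$ for every $\varrho$. In Lemma \ref{extend} the number $\mu$ does not depend on $\varrho$, so the transpose of a controlled map sends entire cochains on $\ell^1_\mu$ to entire cochains on $\ell^1_\lambda$. Now apply Theorem \ref{algebraic} and Lemma \ref{point}.
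\end{proof}

The last statement is a formal consequence of Theorem \ref{main}, and we deduce it as in \cite{Pu3}. It uses two further general properties of the theory. One is the natural isomorphism $\CC^\omega(A)\otimes_\pi\CC^\omega(B)\simeq\CC^\omega(A\otimes_\pi B)$ in $\mathcal D$ for unital Banach algebras \cite{Pu4}, \cite{Pu1}. The other is that a split extension of Banach algebras induces a direct sum decomposition of $\CC^\omega$ in $\mathcal D$, a case of excision \cite{Pu5}.

\begin{cor}
For word-hyperbolic groups $\Gamma,\Gamma'$ and Banach algebras $A,B$ there is an isomorphism
\[
HC_*^{loc}(\ell^1(\Gamma)\otimes_\pi A,\,\ell^1(\Gamma')\otimes_\pi B)\,\simeq\,\Hom_\C(\HH(\Gamma),\HH(\Gamma'))\otimes HC^{loc}_*(A,B),
\]
compatible with composition products.
\end{cor}

\begin{proof}
An ind-complex is weakly contractible exactly when each of its terms is mapped null-homotopically to a later one. Projective tensor products preserve this property, and hence preserve isomorphisms in $\mathcal D$. For unital $A$ we obtain a natural isomorphism
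\[
\CC^\omega(\ell^1(\Gamma)\otimes_\pi A)\simeq\HH(\Gamma)\otimes\CC^\omega(A).
\]
Adjoining a unit and splitting off $\C$ extends it to all $A$. Since $\HH(\Gamma)$ and $\HH(\Gamma')$ are finite dimensional and $\mathcal D$ is additive, the assertion follows.
\end{proof}

\end{document}
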